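\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BS}{\mathbb S}
\newcommand{\BB}{\mathbb B}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CN}{\mathcal N}
\newcommand{\QR}{\mathrm{QR}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Strata}{Strata}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title{Sharp quantitative bubbling of quasiregular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pankka and Souto proved a Gromov compactness theorem for $K$-quasiregular maps of degree $D$ between closed $d$-manifolds. We show that no bound on the distortion is needed as long as the $d$-energy stays bounded. We also make the theorem quantitative: up to reparametrisation and an error $\epsilon$, there are at most $\exp(CKD\epsilon^{-d})$ such maps. For $d\ge3$ the order of the exponent is optimal in all three parameters. Finally, we answer a question of Pankka and Souto by showing that the $K$-quasiconformal self-maps of $\#_3(\BS^1\times\BS^2)$ represent $\exp(\Theta(K^{2/9}))$ homotopy classes.
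\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ and $N$ are closed, connected, oriented Riemannian manifolds of dimension $d\ge2$. A continuous map $f\in W^{1,d}(M,N)$ has \emph{finite distortion} if
\begin{equation}\label{eq:K}
\norm{df_x}^d\le K(x)\det(df_x)
\end{equation}
almost everywhere, for some function $K\colon M\to[1,\infty)$. When a constant $K$ will do, $f$ is \emph{$K$-quasiregular}. We write $\QR_{K,D}(M,N)$ for the set of $K$-quasiregular maps of degree $D$, and $\CF_E(M,N)$ for the set of maps of finite distortion whose \emph{energy} $\int_M\norm{df}^d$ is at most $E$. Integrating \eqref{eq:K} gives
\begin{equation}\label{eq:incl}
\QR_{K,D}(M,N)\subset\CF_{KD\vol(N)}(M,N).
\end{equation}

Pankka and Souto \cite[Theorem 1.1]{PS} proved that $\QR_{K,D}(M,N)$ is compact up to bubbling, in analogy with Gromov's theorem on pseudoholomorphic curves \cite{Gromov}. Roughly speaking, our results say this:

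\begin{quote}
\emph{Compactness up to bubbling holds in all of $\CF_E(M,N)$. Up to reparametrisation, $O(E\epsilon^{-d})$ bits describe a map in this space with precision $\epsilon$, and that many are needed even for quasiregular maps of degree two.}
\end{quote}

The precise statement uses some terminology from \cite[Section 4]{PS}. A \emph{pure nodal $d$-manifold} $X$ is made of finitely many $d$-manifolds, its \emph{strata}, joined in the pattern of a tree by identifying disjoint pairs of points. These points form the set $\Sing(X)$. A \emph{pinching map} $M\to X$ collapses a smooth $(d-1)$-sphere to each singular point and is an orientation preserving diffeomorphism over $X\setminus\Sing(X)$. Maps $f_n\colon M\to N$ \emph{converge tightly} to a continuous map $f\colon X\to N$ if there are pairwise homotopic pinching maps $\pi_n$ with
\begin{equation}\label{eq:tight}
\sup_{x\in M}|f_n(x)-f(\pi_n(x))|\to0.
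\end{equation}
Here and below, $|\cdot-\cdot|$ is the Riemannian distance. The sequence $(\pi_n)$ is \emph{asymptotically conformal} if the distortion of $\pi_n^{-1}$ tends to $1$ on compact subsets of $X\setminus\Sing(X)$.

Tight convergence is thus uniform convergence after reparametrisation. To quantify it we use the Fr\'echet pseudo-distance
\[
\dist(f,g)=\inf_\phi\sup_{x\in M}|f(x)-g(\phi(x))|,
\]
where $\phi$ runs over the homeomorphisms of $M$ isotopic to the identity. Let $\CN(\CF,\epsilon)$ be the least number of sets of $\dist$-diameter at most $\epsilon$ needed to cover a family $\CF$.

\begin{theorem}\label{main}
Let $d\ge2$ and $E\ge1$.
\begin{enumerate}
\item Every sequence in $\CF_E(M,N)$ has a subsequence $(f_n)$ which converges tightly, along asymptotically conformal pinching maps, to a map $f\colon X\to N$ on a pure nodal manifold whose strata are $M$ and finitely many round spheres. On each stratum, $f$ is in $W^{1,d}$ and $\det(df)\ge0$. For large $n$,
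\[
\deg(f_n)=\sum_{V\in\Strata(X)}\deg(f|_V).
\]
If all the $f_n$ are $K$-quasiregular, then so is $f$ on each stratum.
\item There is $C=C(M,N)$ such that, for $0<\epsilon\le1$,
\[
\log\CN(\CF_E(M,N),\epsilon)\le C\,E\,\epsilon^{-d}.
\]
\end{enumerate}
\end{theorem}

The estimate in (2) has the right order, whether the energy comes from the distortion, from the degree, or from both.

\begin{theorem}\label{sharp}
For $d\ge3$ there are $c,C>0$ with the following property. For every $\epsilon\in(0,c)$ there is $K_0$ such that
\[
c\,KD\,\epsilon^{-d}\le\log\CN(\QR_{K,D}(\BS^d,\BS^d),\epsilon)\le C\,KD\,\epsilon^{-d}
\]
for all $K\ge K_0$ and all $D\ge2$.
\end{theorem}

Some remarks on these statements and on earlier work are in order.
\smallskip

\noindent{\bf 1.} By \eqref{eq:incl}, Theorem \ref{main}(1) contains the main theorem of \cite{PS}. That theorem was extended to quasiregular curves in calibrated manifolds by Pankka and Pim \cite{PP}; see also \cite{CKM}. These results assume a uniform bound on the distortion and give no covering estimates. We assume nothing about the function $K$ in \eqref{eq:K}, not even integrability.
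\smallskip

\noindent{\bf 2.} For pseudoholomorphic spheres, Swaminathan \cite{Swaminathan} proved a quantitative compactness theorem, for a different metric and with a bound which is an iterated exponential in the energy. Van Schaftingen \cite{VS} bounded free homotopy decompositions of general critical Sobolev maps in terms of their energy. Such decompositions do not record the necks joining the bubbles.
\smallskip

\noindent{\bf 3.} It is not enough to assume $\det(df)\ge0$ in Theorem \ref{main}: a map which factors through an interval can trace out any given curve with arbitrarily small energy. Nor can the energy in (2) be replaced by $\int\norm{df}^p$ with $p<d$. On $\BS^d$ this integral can be made arbitrarily small by a M\"obius change of variables, so by Theorem \ref{sharp} the covering number would be infinite already in degree two.
\smallskip

\noindent{\bf 4.} The conditions $d\ge3$ and $D\ge2$ in Theorem \ref{sharp} are necessary. In the remaining cases every quasiregular self-map of the sphere is a reparametrisation of a $1$-quasiregular one, and $K$ plays no role. We do not determine the behaviour as $\epsilon\to0$ with $K$ fixed.

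\subsection*{Counting homotopy classes}
Let $h_{M,N}(K,D)$ be the number of homotopy classes which meet $\QR_{K,D}(M,N)$. Pankka and Souto deduced from their theorem that this number is finite, and asked how it grows with $K$ \cite[Question 2]{PS}. Theorem \ref{main} gives a universal bound.

\begin{cor}\label{cor-homotopy}
There is $C=C(M,N)$ such that, for $E\ge1$, the maps in $\CF_E(M,N)$ represent at most $e^{CE}$ homotopy classes, and such that $h_{M,N}(K,D)\le e^{CKD}$ for all $K,D\ge1$.
\end{cor}

We do not know whether exponential growth in $K$ occurs for some $M$, $N$ and $D$. We can, however, settle the case singled out in \cite[Question 3]{PS}, which is $k=3$ in the next theorem.

\begin{theorem}\label{handles}
Let $M$ be the connected sum of $k\ge3$ copies of $\BS^1\times\BS^2$, with any Riemannian metric. There are $c,C>0$ such that, for all large $K$,
\[
\exp(cK^{2/9})\le h_{M,M}(K,1)\le\exp(CK^{2/9}).
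\]
\end{theorem}

Using the energy to bound the lengths of the images of loops only gives the exponent $1/3$. To reach $2/9$ we also use that preimages of connected sets are connected.

\subsection*{Plan of the paper}
In Section \ref{sec:prelim} we prove a maximum principle and attach to each map a finite set which controls its oscillation. Letting these sets degenerate yields Theorem \ref{main}(1) in Section \ref{sec:bubbling}. Counting the scales at which they split yields Theorem \ref{main}(2) in Section \ref{sec:necks}. Theorem \ref{sharp} is proved in Section \ref{sec:covers}. Section \ref{sec:free} contains a counting result for free groups, and in Section \ref{sec:appl} we prove Corollary \ref{cor-homotopy} and Theorem \ref{handles}.

\section{Preliminaries on maps of finite distortion}\label{sec:prelim}

\subsection*{Notation}
The letters $c$ and $C$ denote positive constants which depend only on the manifolds and may change from line to line. Balls, spheres and open annuli in $M$ are written $B(x,t)$, $S(x,t)$ and $A(x;s,t)$, and $2B$ is the ball with the same centre as $B$ and twice the radius. We set $E(f,U)=\int_U\norm{df}^d$.

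Fix $r_0>0$ much smaller than the convexity radius of $M$ and than the scale of its curvature. Fix also $\epsilon_0>0$ such that closed balls of radius at most $3\epsilon_0$ in $N$ are smooth discs of volume at most $\frac18\vol(N)$. Given a map $f$, a subset of $M$ is \emph{$\delta$-small} if its image has diameter at most $\delta$.

We use three standard facts about continuous maps in $W^{1,d}$; see \cite{FG,HK,Rickman}. The first is the degree formula.
\begin{itemize}
\item[(F1)] \emph{If $U\subset M$ is open and $G\subset N\setminus f(\partial U)$ is open and connected, then $\deg(f,U,y)$ is the same integer for all $y\in G$, and}
\[
\int_{U\cap f^{-1}(G)}\det(df)=\deg(f,U,y)\vol(G).
\]
\end{itemize}
The second is Morrey's inequality on $(d-1)$-spheres, averaged over the radius.
\begin{itemize}
\item[(F2)] \emph{For $0<s<t\le r_0$ there is $r\in(s,t)$ with}
\[
\big(\diam f(S(x,r))\big)^d\le C\,E(f,A(x;s,t))/\log(t/s).
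\]
\end{itemize}
The third is due to Reshetnyak.
\begin{itemize}
\item[(F3)] \emph{If $f_n\to f$ locally uniformly and the energies are bounded, then $f\in W^{1,d}$, the energy is lower semicontinuous, and the Jacobians converge as distributions. If $f_n$ is $K_n$-quasiregular and $K_n\to K$, then $f$ is $K$-quasiregular.}
\end{itemize}

\subsection*{A maximum principle}
Case (a) of the following lemma is the degree argument behind the continuity theorems of Vodop'yanov--Gol'dshtein \cite{VG} and Goldstein--Haj\l asz--Pakzad \cite{GHP}. Case (b) will rule out necks, and does not involve the energy.

\begin{lemma}\label{lem-max}
Let $f\colon M\to N$ have finite distortion and let $0<\delta\le\epsilon_0$. Let $U$ be a ball or an annulus of outer radius at most $r_0$, each of whose boundary spheres is $\delta$-small. Suppose that either
\begin{itemize}
\item[(a)] $E(f,U)<\frac34\vol(N)$, or
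\item[(b)] $U=A(x;s,t)$ and $S(x,r)$ is $\epsilon_0$-small for all $r\in[s,t]$.
\end{itemize}
Then $U$ is $6\delta$-small.
\end{lemma}

\begin{proof}
The set $f(\partial U)$ lies in a set $Z$ which is either a closed ball of radius $3\delta$ or a disjoint union of two closed balls of radius $\delta$. The complement of $Z$ is connected and has volume at least $\frac34\vol(N)$. Let $\deg(U)$ be the value of $\deg(f,U,\cdot)$ on it. This value is taken on more than half of $N$, so it does not depend on the choice of $\delta$ or $Z$.

We claim that $\deg(U)=0$. In case (a) this follows from (F1). In case (b) the number $\deg(\cdot)$ is defined for all concentric subannuli. It is additive when an annulus is cut in two, because three sets of volume at least $\frac34\vol(N)$ have a common point. It vanishes on thin annuli by (a), and the claim follows.

By (F1) and \eqref{eq:K}, $df=0$ almost everywhere on the open set $U\setminus f^{-1}(Z)$. On a component of this set, $f$ would be constant with value outside $Z$, while the non-empty boundary of the component is mapped into $Z$. So there is no such component. The connected set $f(U)$ therefore lies in a component of $Z$.
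\end{proof}

Combining (F2) with case (a), we find $\eta_0>0$ such that
\begin{equation}\label{eq:modulus}
\diam f(B(x,s))\le C\left(\frac{\eta}{\log(t/s)}\right)^{1/d}
\end{equation}
whenever $2s\le t\le r_0$ and $E(f,B(x,t))\le\eta\le\eta_0$.

\subsection*{Marked points}
For a finite set $P\subset M$ with at least two points, let $\tau_P(x)$ be the distance from $x$ to the second nearest point of $P$.

\begin{prop}\label{marks}
There is $\epsilon_1>0$ such that, for $0<\epsilon\le\epsilon_1$, $E\ge1$ and $f\in\CF_E(M,N)$, there is a set $P\subset M$ with $2\le|P|\le CE\epsilon^{-d}$ and $\tau_P\le3r_0$ which has the following properties.
\begin{enumerate}
\item For $x\in M$ and $0<\theta\le\frac16$,
\[
\diam f\big(B(x,\theta\tau_P(x))\big)\le\epsilon\,\big(\log_2\tfrac1{3\theta}\big)^{-1/d}\le\epsilon.
\]
\item If $0<s<t\le r_0$ and $P$ misses $A(x;s/2,2t)$, then the spheres $S(x,r)$ with $s\le r\le t$ are $\epsilon_0$-small, and $A(x;s,t)$ is $C\epsilon$-small.
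\end{enumerate}
\end{prop}

\begin{proof}
Let $\eta=c\epsilon^d$, and let $\rho(x)$ be the largest $r\le r_0$ with $E(f,B(x,r))\le\eta$. The function $\rho$ is positive and $1$-Lipschitz. Choose points $p_1,p_2,\dots$ for as long as possible, where $p_j$ minimises $\rho$ on the compact set
\[
\{x: |x-p_i|\ge\rho(x)+\rho(p_i)\text{ for all }i<j\}.
\]
The balls $B(p_j,\rho(p_j))$ are disjoint, and each has energy $\eta$ or radius $r_0$. So there are at most $C+E/\eta$ of them. Let $P$ consist of the centre and one boundary point of each ball.

Given $x$, let $j$ be the first index with $|x-p_j|<\rho(x)+\rho(p_j)$. Then $\rho(p_j)\le\rho(x)$, and hence $\tau_P(x)\le3\rho(x)$. Now (1) follows from \eqref{eq:modulus} if $c$ is small.

In the situation of (2) we have $\tau_P\ge r/2$ on $S(x,r)$. This sphere is connected, and by (1) it is covered by boundedly many $\epsilon$-small balls. It is therefore $C\epsilon$-small. Choose $\epsilon_1$ with $C\epsilon_1\le\epsilon_0$ and apply Lemma \ref{lem-max}(b).
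\end{proof}

\section{The bubbling theorem}\label{sec:bubbling}

The nodal manifold will record how the marked points collide, as in the usual compactification of a configuration space.

\begin{proof}[Proof of Theorem \ref{main}(1)]
We pass to subsequences without further mention. Let $P_n$ be the set which Proposition \ref{marks} provides for $f_n$ and $\epsilon=\epsilon_1$. We may assume that $P_n=\{p_n^1,\dots,p_n^\ell\}$ with $\ell$ fixed, and that each sequence $(p^i_n)_n$ converges.

\smallskip\noindent\emph{The nodal manifold.}
We build a rooted tree. To its root $0$ we attach the stratum $X_0=M$, the scale $r^0_n=1$ and the map $\sigma_n^0=\mathrm{id}$. The children of the root are the maximal sets $I$ of at least two indices for which the points $p^i_n$, $i\in I$, have a common limit $p_I$.

For such a set $I$, and for all its descendants, we work in oriented normal coordinates at $p_I$. Let $x^I_n=p_n^{\min I}$, let $r_n^I$ be the Euclidean diameter of $\{p^i_n:i\in I\}$, and put
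\[
\sigma^I_n(z)=x_n^I+r_n^Iz,\qquad X_I=\BR^d\cup\{\infty\}=\BS^d.
\]
We may assume that the points $(\sigma_n^I)^{-1}(p^i_n)$, $i\in I$, converge in $\BR^d$. The children of $I$ are the maximal subsets $I'\subset I$ of at least two indices with a common limit $p_{I'}\in X_I$. They are proper subsets, so repeating the construction produces a finite tree. Let $X$ be obtained by identifying $\infty\in X_I$ with $p_I\in X_J$ whenever $J$ is the parent of $I$. This is a pure nodal manifold.

If $J$ is the parent of $I$, then $r_n^I/r_n^J\to0$. By induction down the tree, the points $p^i_n$ with $i\notin I$ stay at distance at least a fixed multiple of $r_n^J$ from $x_n^I$.

\smallskip\noindent\emph{The limit off the nodes.}
On a compact subset of $X_I\setminus\Sing(X)$, the functions $(\tau_{P_n}\circ\sigma^I_n)/r_n^I$ are bounded away from zero. Otherwise two marked points would collide there. By Proposition \ref{marks}(1), the maps $f_n\circ\sigma_n^I$ are equicontinuous on such sets. We may thus assume that they converge locally uniformly, and we obtain $f\colon X\setminus\Sing(X)\to N$.

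The distortion of $\sigma_n^I$ tends to $1$ on compact sets. By (F3), $f$ has finite energy and non-negative Jacobian, and it is $K$-quasiregular if the $f_n$ are.

\smallskip\noindent\emph{The necks.}
Let $J$ be the parent of $I$ and put $A_n(R)=A(x^I_n;Rr_n^I,r_n^J/R)$. For $R$ large, and then $n$ large, Proposition \ref{marks}(2) shows that all concentric spheres in $A_n(R)$ are $\epsilon_0$-small. By (F2), each of the two components of $A_n(R)\setminus A_n(R^2)$ contains a concentric sphere which is $C(E/\log R)^{1/d}$-small. Applying Lemma \ref{lem-max}(b) between these two spheres gives
\begin{equation}\label{eq:neck}
\limsup_{n\to\infty}\diam f_n(A_n(R^2))\le C(E/\log R)^{1/d}.
\end{equation}
Letting $R\to\infty$, we see that $f$ has limits at $\infty\in X_I$ and at $p_I\in X_J$, and that they agree. So $f$ extends continuously to $X$. Points are removable for $W^{1,d}$, so $f$ has the stated properties on each whole stratum.

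\smallskip\noindent\emph{The pinching maps.}
For every $I$ with parent $J$, cut $M$ along the Euclidean sphere with centre $x_n^I$ and radius $(r_n^Ir_n^J)^{1/2}$. The map $(\sigma_n^I)^{-1}$ identifies the piece belonging to $I$ with the complement in $X_I$ of round balls which shrink to the singular points. The same holds for the root. Collapse the boundary of each ball radially to its centre, and move the centre to the singular point. This can be done by a fixed formula, without changing anything outside neighbourhoods which shrink to the singular points.

We obtain asymptotically conformal pinching maps $\pi_n\colon M\to X$. They depend continuously on the offsets of the centres, the radii of the balls and the sizes of the neighbourhoods. For large $n$ these small parameters can be interpolated linearly, so the $\pi_n$ are pairwise homotopic.

For fixed $R$, the distance between $f_n$ and $f\circ\pi_n$ tends to zero uniformly outside the annuli $A_n(R^2)$. Together with \eqref{eq:neck} and the continuity of $f$, this gives \eqref{eq:tight}. In particular $f_n$ is homotopic to $f\circ\pi_n$ for large $n$. Since $(\pi_n)_*[M]$ is the sum of the fundamental classes of the strata, the degree formula follows.
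\end{proof}

\section{Shortening the necks}\label{sec:necks}

Call a continuous map $g\colon M\to N$ \emph{$(n,\epsilon)$-tame} if $M$ is covered by at most $n$ balls $B$ with $\diam g(2B)\le\epsilon$. We first count tame maps, and then show that every map in $\CF_E(M,N)$ has a tame reparametrisation.

\begin{lemma}\label{lem-count}
For $\epsilon\le1$, the $(n,\epsilon)$-tame maps can be divided into at most $C\epsilon^{-d}e^{Cn}$ classes of diameter at most $4\epsilon$ in the uniform metric.
\end{lemma}

\begin{proof}
Fix a finite cover of $M$ by bilipschitz images of $[0,1]^d$, and a maximal $\epsilon$-separated set in $N$. Given a tame map $g$, subdivide the cubes dyadically, stopping at a cube $Q$ as soon as $\diam g(Q)\le\epsilon$.

Let $B$ be one of the $n$ balls. A cube which meets $B$ and is subdivided is not contained in $2B$. So the final cubes meeting $B$ have diameter at least $c\diam B$, and there are boundedly many of them. Hence there are at most $Cn$ final cubes. The subdivision is encoded by a forest with at most $Cn$ vertices, which leaves $e^{Cn}$ possibilities.

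Label each final cube by a point of the separated set within distance $\epsilon$ of its image. Cubes which meet have labels at distance at most $4\epsilon$. Since $M$ is connected, we can list the cubes so that each after the first meets an earlier one. This leaves $C\epsilon^{-d}e^{Cn}$ labellings. Two maps with the same subdivision and the same labels are $4\epsilon$-close.
\end{proof}

The count of scales in the next proof is the one familiar from net-trees in computational geometry \cite{HM}.

\begin{prop}\label{prop-tame}
Let $f$, $\epsilon$ and $P$ be as in Proposition \ref{marks}. There is a homeomorphism $\psi$ of $M$, isotopic to the identity, such that $f\circ\psi^{-1}$ is $(C|P|,C\epsilon)$-tame.
\end{prop}

\begin{proof}
Let $t_j=2^{-j}r_0$, and choose sets $P_0\subset P_1\subset\cdots$ with $P_j$ a maximal $t_j$-separated subset of $P$. A pair $(p,j)$ with $p\in P_j$ is \emph{idle} if $j\ge11$ and no $q\in P$ satisfies
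\begin{equation}\label{eq:idle}
2^{-10}t_j\le|p-q|\le2^{10}t_j.
\end{equation}
Otherwise it is \emph{active}.

\smallskip\noindent\emph{There are at most $C|P|$ active pairs.}
It suffices to count those with $j\ge11$. Take $q$ as in \eqref{eq:idle} and $q'\in P_{j+11}$ with $|q-q'|<t_{j+11}$. Then $0<|p-q'|<t_{j-11}$, so one of $p$ and $q'$ lies in $P_{j+11}\setminus P_{j-11}$. Charge the pair to that point. A point is charged for at most $22$ values of $j$. For each value it is charged boundedly many times, because $P_j$ is $t_j$-separated.

\smallskip\noindent\emph{The necks.}
A \emph{run} is a maximal sequence of idle pairs $(p,j)$ with the same $p$ and consecutive $j$. Each $p\in P$ has one infinite run, and each finite run is followed by an active pair. The \emph{shell} of $(p,j)$ is the set $\{t_j\le|\cdot-p|\le16t_j\}$.

Shells from different runs are disjoint. Indeed, suppose that $x$ lies in the shells of idle pairs $(p,j)$ and $(p',j')$ with $j\le j'$. Then $|p-p'|\le32t_j$, and hence $|p-p'|<2^{-10}t_j$. It follows that $16t_{j'}\ge|x-p'|\ge t_j/2$. So $j'\le j+5$ and $|p-p'|<t_{j'}$, which forces $p=p'$. The pairs between $(p,j)$ and $(p,j')$ are then idle as well.

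The union of the shells of a finite run is a \emph{neck} $A=\{r\le|\cdot-p|\le R\}$, where $16r\le R\le r_0$. There are at most $C|P|$ necks, they are disjoint, and they are $C\epsilon$-small by Proposition \ref{marks}(2). Put
\[
A'=\{2r\le|\cdot-p|\le R/2\},\qquad A''=\{3r\le|\cdot-p|\le R/4\}.
\]

\smallskip\noindent\emph{The rest of $M$.}
We claim that the complement of the sets $A'$ is covered by $C|P|$ balls $B$ such that $2B$ is $\epsilon$-small and misses all the sets $A''$.

For an infinite run starting at $(p,j)$ we take the ball $B(p,5t_j)$. Its double misses all necks, and it is $\epsilon$-small because $\tau_P(p)\ge2^{10}t_j$.

Let $x$ lie in none of these balls and in no $A'$, and let $\delta>0$ be its distance to $P$. Choose $j\ge0$ with $2t_j\le\delta<4t_j$, and $p\in P_j$ with $2t_j\le|x-p|<5t_j$. By the choice of $x$, the pair $(p,j)$ belongs to no run, so it is active. The points $x$ which lead to a given active pair are covered by boundedly many balls of radius $t_j/6$ centred at such points. The double of such a ball has radius at most $\delta/6$, so it is $\epsilon$-small. It misses every $A''$, because a point outside $A'$ is at least half as far from $A''$ as from the centre of $A$. This proves the claim.

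\smallskip\noindent\emph{The reparametrisation.}
For each neck $A$ define a radial homeomorphism $\psi_A$ in normal coordinates at its centre $p$. On $B(p,3r)$ it is the dilation by $R/(16r)$, outside $B(p,R/4)$ it is the identity, and in between it is affine in the radius. Thus
\begin{equation}\label{eq:short}
\psi_A(A)=\{\tfrac R{16}\le|\cdot-p|\le R\},\qquad\psi_A(A')=\{\tfrac R8\le|\cdot-p|\le\tfrac R2\}.
\end{equation}
Let $\psi$ be the composition of all the $\psi_A$, applied in order of increasing $R$. It is isotopic to the identity.

Two necks either have disjoint outer balls, or the outer ball of one lies in the inner ball of the other. So the maps applied before $\psi_A$ are supported in balls disjoint from $A$. It follows that, on a connected set missing all the $A''$, the map $\psi$ is a composition of dilations belonging to a nested chain of necks. Each dilation multiplies distances by a constant, up to a factor $1+CR^2$, and the radii $R\le r_0$ grow at least geometrically along the chain. So on such a set $\psi$ is a similarity up to a bounded factor. For the same reason, on a neck $A$ the map $\psi$ is $\psi_A$ followed by a similarity up to a bounded factor.

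Consequently, for each ball $B$ in the claim, $\psi(B)$ is covered by boundedly many balls whose doubles lie in $\psi(2B)$. By \eqref{eq:short}, each $\psi(A')$ is covered by boundedly many balls whose doubles lie in $\psi(A)$. These balls show that $f\circ\psi^{-1}$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Apply Propositions \ref{marks} and \ref{prop-tame} with a small multiple of $\epsilon$. Every $f\in\CF_E(M,N)$ is then at $\dist$-distance zero from a $(CE\epsilon^{-d},\epsilon/4)$-tame map. Lemma \ref{lem-count} gives the bound.
\end{proof}

\section{Many branched covers}\label{sec:covers}

In this section $d\ge3$. We modify the set of branch values of a fixed cover inside thin tubes, inflate the tubes so that the modifications become visible at scale $\epsilon$, and tell the results apart by torsion in homology.

Write points of $\BR^d$ as $(s,y)\in\BR\times\BR^{d-1}$, and let $\Sigma=\{y_1=y_2=0\}$. We denote by $\BB^m(r)$ the ball of radius $r$ about $0\in\BR^m$.

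\subsection*{Inflating a tube}
The point of the first lemma is that the distortion is only linear in $\lambda$.

\begin{lemma}\label{lem-inflate}
For $\lambda\ge2$ there is a $C\lambda$-quasiconformal map $S$ of $\BR^d$, supported in $\BB^d(5)$, with $S(\Sigma)=\Sigma$ and $S(s,y)=(s,\lambda y)$ on $[0,1]\times\BB^{d-1}(1/\lambda)$.
\end{lemma}

\begin{proof}
Define a homeomorphism $u$ of $[0,\infty)$ by
\[
u(\rho)=\lambda\rho\ \text{ on }[0,\tfrac1\lambda],\qquad u(\rho)=2+\rho-\frac1\lambda-\frac1{\lambda\rho}\ \text{ on }[\tfrac1\lambda,1],
\]
and by requiring that $u$ be affine on $[1,4]$ and the identity on $[4,\infty)$. Let $\chi\colon\BR\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $[0,1]$ and to $0$ outside $[-1,2]$. With $\rho=|y|$, set
\[
S(s,y)=\big(s,u_s(\rho)\,y/\rho\big),\qquad u_s(\rho)=(1-\chi(s))\rho+\chi(s)u(\rho).
\]
The radial and tangential stretchings $a=\partial_\rho u_s$ and $b=u_s/\rho$ satisfy $b\ge1$ and $0<a\le2b$, and $|\partial_su_s|\le C$. Hence $\norm{dS}\le Cb$, while $\det(dS)=ab^{d-2}$. So it suffices to show that $b^2\le C\lambda a$.

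For $\rho\le1/\lambda$ we have $a=b\le\lambda$. For $\rho\ge1$ both $a$ and $b$ are comparable to $1$. In between, $a=1+\chi/(\lambda\rho^2)$ and $b\le1+3\chi/\rho$, so $b^2\le2+18\chi/\rho^2\le18\lambda a$.
\end{proof}

\subsection*{The local construction}
Fix six compact solid cylinders
\[
V^-\subset V^0\subset V^+\subset W^-\subset W^0\subset W^+\subset\big((-1,2)\times\BB^{d-1}(1)\big)\setminus\Sigma,
\]
each in the interior of the next. Each is the product of an interval containing $[0,1]$ in its interior with a ball, and the six balls are concentric. For a homeomorphism $h$ of $\BR^d$, let $p_h$ be the double cover of $\BR^d$ branched along $h(\Sigma)$, and put
\[
G^t(h)=H_1\big(p_h^{-1}(W^t),p_h^{-1}(V^t);\BZ\big),\qquad t\in\{-,0,+\}.
\]

\begin{prop}\label{prop-local}
For $n\ge3$ there is a family of at least $2^{(n-1)/2}$ maps $h$, all $Cn$-quasiconformal and supported in $\BB^d(5)$, such that the inclusions induce isomorphisms $G^-(h)\cong G^0(h)\cong G^+(h)$, and such that these groups are finite and have different orders for different $h$.
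\end{prop}

\begin{proof}
Let $\lambda=n+5$ and $L(s,y)=(s/\lambda,y)$. To each $\alpha\in\{\pm1\}^n$ we will associate a $C$-bilipschitz diffeomorphism $g$ supported in $[0,\lambda]\times\BB^{d-1}(1)$, and then set
\[
h(x)=S\big(\lambda^{-1}g(\lambda x)\big),
\]
with $S$ as in Lemma \ref{lem-inflate}. This map is $Cn$-quasiconformal and $h(\Sigma)=L(g(\Sigma))$. We may therefore compute with $g(\Sigma)$ and the long cylinders $L^{-1}(V^t)$ and $L^{-1}(W^t)$, which we again call $V^t$ and $W^t$. The map $g$ is a composition $g_2\circ g_1$ of two rounds of finger moves.

\smallskip\noindent\emph{First round.}
For $0\le j\le n+1$, the map $g_1$ pushes a thin straight finger of $\Sigma$ from the point $(j+2,0)$ towards the axis of the cylinders. The finger ends in the interior of $W^-$, before reaching $V^+$. These moves are disjointly supported translates of a single one. The set $\Sigma_1=g_1(\Sigma)$ meets $W^+$ in standard boundary-parallel $(d-2)$-discs $C_0,\dots,C_{n+1}$.

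Let $\delta_j$ be the radial segment from $V^-$ to the tip of $C_j$. Each $W^t$ is a regular neighbourhood of $V^-\cup\bigcup\delta_j$ in the pair $(\BR^d,\Sigma_1)$. Let $\mu_j$ be the meridian of $C_j$, based in $V^-$ by means of $\delta_j$.

\smallskip\noindent\emph{Second round.}
Choose disjoint embedded arcs $\gamma_j$ in the interior of $W^-$ from $\partial V^-$ to $C_j$. They leave $V^+$ radially without returning, and meet $\Sigma_1$ only at their endpoints. Their homotopy classes, with endpoints free to move in $V^-$ and $C_j$ and with interiors off $\Sigma_1$, are
\[
\gamma_j\simeq\begin{cases}\delta_j&\text{if }j=0\text{ or }j=n+1,\\ \mu_{j+1}\mu_{j-1}\delta_j&\text{if }\alpha_j=1,\\ \mu_{j-1}\mu_{j+1}\delta_j&\text{if }\alpha_j=-1.\end{cases}
\]
Finitely many arcs suffice up to translation, for all $n$ and $\alpha$. Indeed, extend the row of fingers to all $j\in\BZ$, and choose arcs of all three types in the slabs $|s-j-2|<2$, periodically in $j$ with period $4$. As $d\ge3$, general position makes them embedded and disjoint.

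Let $g_2^{-1}$ push a thin finger from $V^-$ along each $\gamma_j$, just past its endpoint. Then $g_2$ is supported in the interior of $W^-$, and each $g_2^{-1}(V^t)$ is a regular neighbourhood of $V^-\cup\bigcup\gamma_j$ in $(\BR^d,\Sigma_1)$. The moves have disjoint supports and come from a finite list, so $g=g_2\circ g_1$ is $C$-bilipschitz.

\smallskip\noindent\emph{The homology.}
Pull everything back by $g_2$, and use tildes for preimages in the double cover branched along $\Sigma_1$. By the descriptions as regular neighbourhoods, the three groups $G^t(h)$ are identified by inclusions with
\[
H_1\Big(\widetilde W^-,\widetilde V^-\cup\bigcup\tilde\gamma_j\Big).
\]
The set $\widetilde V^-$ consists of two contractible pieces. Each $\tilde\delta_j$ and each $\tilde\gamma_j$ is an arc between them, which we orient from the first piece to the second. The classes $e_j=[\tilde\delta_j]$ form a basis of $H_1(\widetilde W^-,\widetilde V^-)$. By the exact sequence of the triple, our group is the quotient of this free abelian group by the classes $[\tilde\gamma_j]$.

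The lift of $\mu_j$ starting in the first piece represents $e_j$, and the lift starting in the second represents $-e_j$. Lifting $\gamma_j$ from both pieces, we get
\[
[\tilde\gamma_0]=e_0,\quad[\tilde\gamma_{n+1}]=e_{n+1},\quad[\tilde\gamma_j]=e_j+2\alpha_j(e_{j+1}-e_{j-1})\ \ (1\le j\le n).
\]
The determinant of these relations is $\Delta_n$, where $\Delta_0=\Delta_1=1$ and
\[
\Delta_j=\Delta_{j-1}+4\alpha_j\alpha_{j-1}\Delta_{j-2}.
\]
All $\Delta_j$ are congruent to $1$ modulo $4$. So the group is finite, and its order $|\Delta_n|$ determines $\Delta_n$.

By the same congruence, $(\Delta_j-\Delta_{j-1})/4$ determines both $\alpha_j\alpha_{j-1}$ and $\Delta_{j-2}$. Thus the pair $(\Delta_n,\Delta_{n-1})$ takes $2^{n-1}$ values as $\alpha$ varies, and one of its entries takes at least $2^{(n-1)/2}$ values. Carrying out the construction with $n$ or with $n-1$ accordingly, we obtain the required family.
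\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The upper bound follows from Theorem \ref{main}(2) and \eqref{eq:incl}. For the lower bound we use Proposition \ref{prop-local} independently in about $D\epsilon^{-d}$ places.

\smallskip\noindent\emph{A chain of spheres.}
Let $Q_0$ and $Q_1$ be disjoint $(d-1)$-cubes in a hyperplane of $\BR^d\subset\BS^d$. Take $D$ copies of $\BS^d$. For $1\le i<D$, slit the copies $i$ and $i+1$ along $Q_{i\bmod2}$ and glue them crosswise.

In its length metric, a sphere with one slit is bilipschitz to a ball, and a sphere with two slits is bilipschitz to $[0,1]\times\BS^{d-1}$. After reflecting every second copy in the hyperplane, all gluings are by the identity. So the glued space is $C$-bilipschitz to a round cylinder of length $D-2$ with two hemispherical caps, which is conformally a round sphere. The projection thus gives a map $F\in\QR_{C,D}(\BS^d,\BS^d)$, with $C$ independent of $D$.

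Place the cubes so that there are concentric closed balls $B^-\subset B^0\subset B^+$ of different radii which contain $Q_1$ in their interiors and miss $Q_0$. Let $U_1^t,\dots,U^t_{\lceil D/2\rceil}$ be the components of $F^{-1}(B^t)$, numbered along the chain. The first $\lfloor D/2\rfloor$ of them are double covers of $B^t$ branched along $\partial Q_1$. A component separates two others exactly when its index lies between theirs.

\smallskip\noindent\emph{The family.}
For small $\epsilon$, the interior of $B^-$ contains disjoint closed Euclidean balls $O_1,\dots,O_\ell$ of radius $C\epsilon$, with $\ell\ge c\epsilon^{-d}$. Choose a diffeomorphism $\Psi$, supported in the interior of $B^-$, which maps $\ell$ tiny balls centred on a face of $\partial Q_1$ onto the $O_j$ by similarities. Its distortion depends only on $d$ and $\epsilon$. Identify each pair $(O_j,\Psi(\partial Q_1))$ with $(\BB^d(5),\Sigma)$ by a similarity. This gives cylinders $V_j^t,W_j^t\subset O_j$. We choose the constants so that the $2\epsilon$-neighbourhood of each cylinder lies in the next one, and likewise for the balls $B^t$.

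For $i\le\lfloor D/2\rfloor$ and $j\le\ell$, pick a map $h_{ij}$ from Proposition \ref{prop-local}, transplanted to $O_j$. Let
\[
f=h_{i1}\circ\dots\circ h_{i\ell}\circ\Psi\circ F\quad\text{on }U_i^-,
\]
and let $f=F$ elsewhere. The map $\Psi$ is conformal over the $O_j$. So the distortion of $f$ is at most $\max\{Cn,K_1\}$, where $K_1$ depends only on $d$ and $\epsilon$. For $K\ge K_0(d,\epsilon)$ we can therefore take $n\ge\max\{cK,5\}$ and have $f\in\QR_{K,D}(\BS^d,\BS^d)$. We have produced at least $2^{\lfloor D/2\rfloor\ell(n-1)/2}$ maps. It remains to show that each is within distance $\epsilon$ of at most two of them.

\smallskip\noindent\emph{Separation.}
Let $f$ and $g$ be in the family, and let $\phi$ be a homeomorphism with $|f-g\circ\phi|<2\epsilon$. For $Z$ equal to $B$, $V_j$ or $W_j$ we have
\begin{equation}\label{eq:interleave}
\phi(f^{-1}(Z^-))\subset g^{-1}(Z^0)\subset\phi(f^{-1}(Z^+)).
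\end{equation}
The same holds with $f$ and $g$ exchanged and $\phi$ inverted. Taking $Z=B$, we get a permutation $\pi$ with $\phi(U_i^-)\subset U^0_{\pi(i)}\subset\phi(U_i^+)$, and the permutation belonging to $\phi^{-1}$ is $\pi^{-1}$. By the separation property, $\pi$ preserves betweenness. So it is the identity or the reversal.

Put
\[
G^t_{ij}(f)=H_1\big(U_i^+\cap f^{-1}(W_j^t),\,U_i^+\cap f^{-1}(V_j^t)\big).
\]
This is $G^t(h_{ij})$ for $i\le\lfloor D/2\rfloor$, and it is trivial otherwise. By \eqref{eq:interleave}, the isomorphism $G^-_{ij}(f)\to G^+_{ij}(f)$ factors through $G^0_{\pi(i)j}(g)$. Together with the symmetric statement, this shows that $G^0_{ij}(f)$ and $G^0_{\pi(i)j}(g)$ have the same order. By Proposition \ref{prop-local}, $g$ is determined by $f$ and $\pi$.
\end{proof}

\section{Bases of free groups}\label{sec:free}

This section contains the combinatorial part of Theorem \ref{handles}. The carriers defined below are a variant of Guirardel's core \cite{Guirardel}, and the move we apply to them is a step of the Rips machine \cite{GLP,CH}.

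Let $F$ be the free group of rank $k$, acting on the left on its Cayley tree $T$. An oriented segment in $T$ spells a reduced word. For a non-trivial finitely generated subgroup $H$, let $T_H$ be its minimal subtree and $|H|$ the number of edges of $T_H/H$. All subgroups below have rank at most $k$, and constants depend only on $k$.

Let $\CA$ be a basis of $H$. A \emph{carrier} of $\CA$ is a finite subtree $Y\subset T$ with two properties:
\begin{itemize}
\item[(C1)] The subtrees $B_a=Y\cap a^{-1}Y$, for $a\in\CA^{\pm1}$, are non-empty.
\item[(C2)] If $x$ and $a_s\cdots a_1x$ are vertices of $Y$, where $a_s\cdots a_1$ is a reduced word in $\CA^{\pm1}$, then $a_i\cdots a_1x\in Y$ for all $i$.
\end{itemize}
Note that $aB_a=B_{a^{-1}}$, and that (C2) also holds for edges. For an integer $m\ge2$, let $\nu(B)$ be the largest number of edge-disjoint segments of length $m$ in a tree $B$. A carrier is \emph{$m$-thin} if $\sum_{a\in\CA}\nu(B_a)\le m$. It is then also $m'$-thin for every $m'\ge m$.

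\begin{prop}\label{prop-bases}
If $|H|\le m$, then up to conjugation in $H$ at most $e^{Cm}$ bases of $H$ have an $m$-thin carrier.
\end{prop}

We begin with two observations. If $x\in B_a$, then the projection of $x$ to the axis of $a$ also lies in $B_a$. So $Y\cap T_H$ is again a carrier, and we may always assume that $Y\subset T_H$.

Next, let $Y\subset T_H$ be $m$-thin, with $|H|\le m$. By (C2), an edge of $Y$ lying in no $B_a$ is the only edge of $Y$ in its $H$-orbit, so there are at most $m$ such edges. Since $\diam B_a<m(\nu(B_a)+1)$, we get
\begin{equation}\label{eq:diam}
\diam Y\le Cm^2.
\end{equation}

\begin{lemma}\label{lem-points}
Let $|H|\le m$ and let $\CA$ be a basis of $H$. There is a set of at most $e^{Cm}$ vertices which contains all vertices of every $m$-thin carrier $Y\subset T_H$ of $\CA$. If $H$ is cyclic, this holds after translating $Y$ by an element of $H$.
\end{lemma}

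\begin{proof}
The cyclic case follows from \eqref{eq:diam}. Otherwise, take two elements $a_1,a_2$ of $\CA$. Every carrier meets both axes, so it contains a vertex $o$ of the projection of the second axis to the first. As $a_1$ and $a_2$ do not commute, the length of this projection is at most the sum of their translation lengths, which is at most $Cm^2$. We may therefore fix $o$, and count the vertices $z$ of $m$-thin carriers $Y\subset T_H$ containing $o$.

Call a word \emph{periodic} if it has a period less than $m$. There are at most $e^{Cm}$ periodic words of length at most $Cm^2$. The theorem of Fine and Wilf \cite{FW} says that a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. It implies that a word of length at least $2m$ is periodic as soon as all its subwords of length $2m$ are.

Let $u$ be the last subsegment of $[o,z]$ of length $3m$ whose first $2m$ letters do not form a periodic word, and let $v$ be its initial vertex. If there is no such segment, put $v=o$. The word spelled by $[v,z]$ is periodic apart from its first letter and its last $3m$ letters. So $v$ determines $z$ up to $e^{Cm}$ choices. It remains to count the vertices $v$ in the case that $u$ exists.

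The translates of the segments $[o,ao]$, $a\in\CA$, cover $T_H$, and $[o,ao]\subset Y\cup aY$. Hence there are $h\in H$ and $a\in\CA^{\pm1}$ with $z\in hY\cap[ho,hao]$. Let $1=h_0,h_1,\dots,h_s=h$ be the prefixes of the reduced $\CA$-word for $h$, and put $h_{s+1}=ha$. By (C2), $h_j^{-1}z\in Y$ for $j\le s$. The segments $[h_so,z]$ and $[h_{s+1}o,z]$ meet only in $z$. So there is a least $i\le s+1$ with $u\not\subset[h_io,z]$, and then
\begin{equation}\label{eq:v}
v\in[o,h_io].
\end{equation}

For $j<i$, the segment $u_j=h_j^{-1}u$ lies in $[o,h_j^{-1}z]\subset Y$ and points away from $o$. The last thirds of these segments are edge-disjoint. Indeed, suppose that the $p$-th edge of $u_j$ is the $p'$-th edge of $u_{j'}$, with $2m<p\le p'$. Going from this edge towards $o$, the two segments coincide until one of them ends. If $p=p'$, they have the same initial vertex and $j=j'$. If $p<p'$, the first $p'$ letters of $u$ have period $p'-p<m$, contrary to the choice of $u$.

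For $j<i-1$, the segment $u_{j+1}\subset Y$ is the image of $u_j$ under some $b\in\CA^{\pm1}$, so $u_j\subset B_b$. Thinness now gives $i-1\le2m$. There are thus at most $e^{Cm}$ possibilities for $h_i$. By \eqref{eq:v} and \eqref{eq:diam}, the same is true of $v$.
\end{proof}

\subsection*{Systems of bands}
To cut carriers into pieces we need a slightly more flexible notion. A \emph{system} for $H$ is a finite connected graph $\Gamma$ with a finite subtree of $T$ at each vertex and a \emph{band} on each edge. A band is an isometry from a non-empty subtree of the tree at one end onto a subtree of the tree at the other end. It is given by an element of $H$, its \emph{label}, and the two subtrees are its \emph{sides}. We require that the labels define an isomorphism $\pi_1(\Gamma)\to H$. We also require that any two vertices in the disjoint union of the trees which lie in one $H$-orbit be joined by a chain of bands and their inverses.

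After cancelling backtracks, a chain from $x$ to $hx$ follows the unique reduced path in $\Gamma$ with label $h$ and the given endpoints. This yields the following facts.
\begin{itemize}
\item A carrier is a system over a rose, with bands $a\colon B_a\to B_{a^{-1}}$.
\item In any system, the tree at a vertex is a carrier for the labels of any non-empty set of loops at that vertex, and the sides of these loops are the whole sets $B_a$.
\item An edge with label $b$ between distinct vertices, with trees $Y'$ and $Y''$, can be collapsed. Replacing the two trees by $bY'\cup Y''$, and adjusting the other labels, gives a new system. Its sides are translates of the old ones.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop-bases}]
We argue by induction on the rank of $H$. Let $Y\subset T_H$ be an $m$-thin carrier of $\CA$.

\smallskip\noindent\emph{The move.}
Suppose that some side contains an edge. By (C2), the edges of $Y$ in the orbit of this edge, joined by the bands, form a finite tree with more than one vertex. A leaf of that tree is an edge $e\subset Y$ which lies in $B_a$ for exactly one $a\in\CA^{\pm1}$.

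Removing the interior of $e$ splits $Y$ into subtrees $Y'$ and $Y''$, named so that $ae\subset Y''$. It splits $B_a$ into $B'\subset Y'$ and $B''\subset Y''$. Every other side lies in one of the two subtrees, and $B_{a^{-1}}\subset Y''$. We obtain a system $\Gamma$ with two vertices, in which the band $a$ is replaced by a loop with side $B''$ and an edge $\beta$ with side $B'$. Indeed, the chains are unchanged, and folding these two edges together is a homotopy equivalence onto the original rose.

Collapsing $\beta$ gives a basis $\CA^*$ with carrier $aY'\cup Y''$. This carrier has fewer edges than $Y$, and the sum $\sum\nu(B_b)$ has dropped by at least $\nu(B')$. The basis $\CA^*$ arises from $\CA$ by one of boundedly many invertible substitutions. If $B'$ is the only side in $Y'$, then $\CA^*=\CA$.

Repeat the move until one of the following occurs:
\begin{itemize}
\item[(i)] no side contains an edge;
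\item[(ii)] in the next move, $\diam B'<m$ and $Y'$ contains another side.
\end{itemize}
Every move made so far which changed the basis had $\nu(B')\ge1$, so there were at most $m$ of them. At the cost of a factor $e^{Cm}$, it is enough to count the bases satisfying (i) or (ii).

In case (i), $Y$ has at most $m$ edges. Up to the action of $H$ there are at most $m$ choices for a vertex of $Y$, and each element of $\CA$ moves this vertex by at most $2m$. This leaves $e^{Cm}$ possibilities. Case (ii) cannot occur in rank one, so this also starts the induction.

\smallskip\noindent\emph{Reducing the rank.}
Assume (ii), pick a vertex $x\in B'$, and mark the two vertices $x\in Y'$ and $ax\in Y''$. There are two possibilities.

If $\beta$ does not separate $\Gamma$, collapse another edge between the two vertices. After one of boundedly many substitutions, the basis becomes $\CA_1\cup\{b\}$, where $b$ is the new label of $\beta$. The new tree $Y_1$ is an $m$-thin carrier of $\CA_1$. It has two marked vertices, and they determine $b$.

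If $\beta$ separates $\Gamma$, then $Y_1=Y'$ and $Y_2=Y''$ are $m$-thin carriers of non-empty sets $\CA_1$ and $\CA_2$, and $\CA^*=a\CA_1a^{-1}\cup\CA_2$. Here $a$ is the unique element of $H$ taking the marked vertex of $Y_1$ to that of $Y_2$.

In both cases it suffices to count, for each $i$ separately and up to the action of $H$, the possibilities for $\CA_i$ together with the marked vertices of $Y_i$. The group $H_i=\langle\CA_i\rangle$ has smaller rank than $H$.

We claim that the connected graph $G_i=(H_iY_i)/H_i$ has diameter at most $3m$. If two vertices of $Y_i$ lie in the same $H$-orbit but in different $H_i$-orbits, a chain joining them uses $\beta$. So each of them is $H_i$-equivalent to a vertex of a side of $\beta$ in $Y_i$. There are at most two such sides, and they have diameter less than $m$. The vertices of $G_i$ outside their images inject into $T_H/H$, so there are at most $m$ of these. A geodesic in $G_i$ therefore has at most $3m$ vertices, as claimed.

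It follows that $H_i=\pi_1(G_i)$ has a basis which moves a vertex of $T_H$ by at most $6m+1$. Hence there are $e^{Cm}$ possibilities for $H_i$ up to conjugation in $H$, and $|H_i|\le7km$. The induction hypothesis, with $7km$ in place of $m$, leaves $e^{Cm}$ possibilities for $\CA_i$. Finally, by the claim each marked vertex lies within $3m$ of the carrier $Y_i\cap T_{H_i}$. Lemma \ref{lem-points} leaves $e^{Cm}$ possibilities for the marked vertices.
\end{proof}

\section{The applications}\label{sec:appl}

\begin{proof}[Proof of Corollary \ref{cor-homotopy}]
Two maps whose $\dist$-distance is less than the injectivity radius of $N$ are homotopic. Apply Theorem \ref{main}(2) with a fixed small $\epsilon$, and use \eqref{eq:incl}.
\end{proof}

For the rest of the paper, $M=\#_k(\BS^1\times\BS^2)$ with $k\ge3$, and $F=\pi_1(M)$. A change of metric alters $K$ by a bounded factor, so we may choose the metric freely.

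\begin{proof}[Proof of the upper bound in Theorem \ref{handles}]
Let $f\in\QR_{K,1}(M,M)$. Being discrete, open, sense-preserving and of degree one, $f$ is a homeomorphism \cite{Rickman}. By Laudenbach's theorem \cite{Laudenbach}, the map from the mapping class group of $M$ to $\Out(F)$ has finite kernel. Let $\phi$ be an automorphism induced by $f$, and let $\CA$ be the image under $\phi$ of the standard basis. By Proposition \ref{prop-bases} with $H=F$, it suffices to find an $m$-thin carrier of $\CA$ with $k\le m\le CK^{2/9}$.

Let $S_1,\dots,S_k$ be disjoint spheres dual to the standard basis, with fixed disjoint collars. By Fubini's theorem there are parallel spheres $S_i'$ in the collars on which $f$ is in $W^{1,3}$, with
\[
\int_{S_i'}\norm{df}^3\le CK.
\]
The lifts of the $S_i$ cut the universal cover $\widetilde M$ into compact connected tiles $x\Omega$, $x\in F$, whose adjacency graph is $T$. The lifts of the $S_i'$ likewise give tiles $x\Omega'$. Let $\tilde f$ be the $\phi$-equivariant lift of $f$, and let $Y$ be the subtree with vertex set
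\[
\{x\in F: x\Omega\cap\tilde f(\Omega')\ne\emptyset\}.
\]

We have $\phi(g)^{-1}x\in Y$ exactly when $g\Omega'$ meets $\tilde f^{-1}(x\Omega)$. The latter set is connected, so for fixed $x$ these elements $g$ span a subtree of $T$. This is (C2). Moreover, a connected set meets two adjacent tiles exactly when it meets the sphere between them. So the vertices of $B_a$ are those $x$ for which $x\Omega$ meets $\tilde f(S)$, where $S$ is the boundary sphere of $\Omega'$ corresponding to $a$. In particular (C1) holds.

We estimate $\nu(B_a)$ by adaptive subdivision, in the manner of Birman and Solomyak \cite{BS}. Identify $S$ with the boundary of a cube by a uniformly bilipschitz map. Subdivide its faces dyadically, stopping at a square $Q$ when $\diam\tilde f(Q)\le cm$. For a square of side $2^{-j}$, Morrey's inequality gives
\[
\big(\diam\tilde f(Q)\big)^3\le C\,2^{-j}\int_Q\norm{df}^3.
\]
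So at most $C\min\{4^j,2^{-j}Km^{-3}\}$ squares of generation $j$ are subdivided. Summing over $j$, there are at most $C(1+K^{2/3}m^{-2})$ final squares. Since $\widetilde M$ is quasi-isometric to $T$, for $c$ small and $m$ large the vertices of $B_a$ are covered by that many sets of diameter less than $m/2$.

Now choose a root in $T$. A segment of length $m$ contains a subsegment of length at least $m/2$ which runs away from the root. If two such subsegments are edge-disjoint, their far endpoints are at distance at least $m/2$. Therefore
\[
\sum_{a\in\CA}\nu(B_a)\le C(1+K^{2/3}m^{-2}).
\]
This is at most $m$ once $m$ is a sufficiently large multiple of $K^{2/9}$.
\end{proof}

For the lower bound we slide one foot of a handle along a long loop. The resulting automorphisms are a familiar source of exponentially many elements of $\Out(F)$ of given length; compare \cite{KP}. Our task is to control the distortion.

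\begin{proof}[Proof of the lower bound in Theorem \ref{handles}]
The manifold $M$ is obtained from $M_0=\#_{k-1}(\BS^1\times\BS^2)$ by removing two small balls $O$ and $O'$ and gluing their boundaries. Let $a$ and $b$ be two of the generators of $\pi_1(M_0)$. Away from $O$ and $O'$, choose a flat handlebody in $M_0$ made of a cube and two product handles. The handles join opposite faces, so that lines in the $x$-direction close up to loops in the class $a$, and lines in the $y$-direction close up to loops in the class $b$.

\smallskip\noindent\emph{The loops.}
Let $q$ be a large even integer, and scale the coordinates so that the cube is $[0,10q+10]^3$. For $1\le i,j\le q$ consider the disjoint loops
\[
a_{ij}=\{y=10i,\ z=10j+1\},\qquad b_{ij}=\{x=10i,\ z=10j-1\}.
\]
Consider also a zigzag in the plane $x=y$. It enters the cube vertically from below, runs back and forth along the rows $z=10j$, turning at $x=5$ and $x=10q+5$, and leaves vertically through the top. Close it up to a null-homotopic loop by an arc outside the handlebody which passes through the centre of $O$. This arc can be chosen with geometry bounded independently of $q$.

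Near each point $(10i,10i,10j)$, splice the zigzag with either $a_{ij}$ or $b_{ij}$, respecting orientations, and round off the corners. Finitely many local models suffice for this. In this way every positive word $w$ of length $q^2$ in $a$ and $b$ is represented by an embedded loop through the centre of $O$. In the fixed metric, the loop has length $L$ with $1\le L\le Cq^2$, and it has an embedded normal tube of radius $c/q$.

Let the radius of the tube grow linearly along the closing arc, away from the cube, until it reaches a fixed constant. We take $O$ small compared with this constant. We obtain a solid torus
\[
(\BR/L\BZ)\times\BB^2(1)\subset M_0\setminus O'
\]
with coordinates $(s,\xi)$, such that $O\subset\{|\xi|<\frac12\}$. On it the metric is uniformly comparable to $ds^2+R(s)^2|d\xi|^2$, where $c/q\le R(s)\le1$.

\smallskip\noindent\emph{The twists.}
Fix a smooth function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ near $1$, and put
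\[
f_w(s,\xi)=(s',\xi),\qquad s'=s+L\chi(|\xi|).
\]
This map is the identity near $O$ and near the boundary of the solid torus. So it defines a diffeomorphism of $M$. We have $\norm{df_w}\le CL/R(s)$ and $\det(df_w)\ge cR(s')^2/R(s)^2$, and hence
\[
\frac{\norm{df_w}^3}{\det(df_w)}\le\frac{CL^3}{R(s)R(s')^2}\le Cq^9.
\]

The map $f_w$ slides $O$ once around the loop. It fixes the free factor $\pi_1(M_0)$, and multiplies the remaining generator by a conjugate of $w^{\pm1}$ in $\pi_1(M_0)$. This free factor has trivial centraliser in $F$, so the outer class of $f_w$ determines $w$ up to cyclic permutation. Thus
\[
h_{M,M}(Cq^9,1)\ge2^{q^2}/q^2.
\]
Taking $q$ of order $K^{1/9}$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} M.~Sh. Birman and M.~Z. Solomyak, \emph{Piecewise polynomial approximations of functions of the classes $W_p^\alpha$}, Mat. Sb. 73 (1967).

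\bibitem{CKM} D.~R. Cheng, S. Karigiannis and J. Madnick, \emph{Bubble tree convergence of conformally cross product preserving maps}, Asian J. Math. 24 (2020).

\bibitem{CH} T. Coulbois and A. Hilion, \emph{Rips induction: index of the dual lamination of an $\BR$-tree}, Groups Geom. Dyn. 8 (2014).

\bibitem{FW} N.~J. Fine and H.~S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. 16 (1965).

\bibitem{FG} I. Fonseca and W. Gangbo, \emph{Degree theory in analysis and applications}, Oxford University Press, 1995.

\bibitem{GLP} D. Gaboriau, G. Levitt and F. Paulin, \emph{Pseudogroups of isometries of $\BR$ and Rips' theorem on free actions on $\BR$-trees}, Israel J. Math. 87 (1994).

\bibitem{GHP} P. Goldstein, P. Haj\l asz and M.~R. Pakzad, \emph{Finite distortion Sobolev mappings between manifolds are continuous}, Int. Math. Res. Not. (2019).

\bibitem{Gromov} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).

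\bibitem{Guirardel} V. Guirardel, \emph{C\oe ur et nombre d'intersection pour les actions de groupes sur les arbres}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem{HM} S. Har-Peled and M. Mendel, \emph{Fast construction of nets in low-dimensional metrics and their applications}, SIAM J. Comput. 35 (2006).

\bibitem{HK} S. Hencl and P. Koskela, \emph{Lectures on mappings of finite distortion}, Lecture Notes in Math. 2096, Springer, 2014.

\bibitem{KP} I. Kapovich and C. Pfaff, \emph{Counting conjugacy classes of fully irreducibles: double exponential growth}, arXiv:1801.07471.

\bibitem{Laudenbach} F. Laudenbach, \emph{Topologie de la dimension trois: homotopie et isotopie}, Ast\'erisque 12 (1974).

\bibitem{PP} P. Pankka and J. Pim, \emph{Nodal resolution of quasiregular curves via bubble trees}, arXiv:2510.02927.

\bibitem{PS} P. Pankka and J. Souto, \emph{Bubbling of quasiregular maps}, arXiv:1904.00885.

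\bibitem{Rickman} S. Rickman, \emph{Quasiregular mappings}, Springer, 1993.

\bibitem{Swaminathan} M. Swaminathan, \emph{Quantitative Gromov compactness}, arXiv:2104.11771.

\bibitem{VS} J. Van Schaftingen, \emph{Estimates by gap potentials of free homotopy decompositions of critical Sobolev maps}, arXiv:1811.01706.

\bibitem{VG} S.~K. Vodop'yanov and V.~M. Gol'dshtein, \emph{Quasiconformal mappings and spaces of functions with generalized first derivatives}, Siberian Math. J. 17 (1976).

\end{thebibliography}

\end{document}
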